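# Non-linear stability and instability of periodic orbits in the lattice φ⁴ theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-linear normal modes without nodes of the lattice φ⁴ theory under the full equations of motion, at arbitrary amplitude. For any number of sites N, linear stability is shown to imply stability for exponentially long times, except on a set of energies of Hausdorff dimension zero. This holds on any finite lattice. Exceptional energies do occur: the symmetric orbit of the chain is linearly stable for E/N > 16/9, yet unstable at energies that become dense up to E/N ≈ 3.54 as N grows. For N = 2 we obtain the quartic normal form in closed form. It decides stability for all times at every energy but one for each orbit.

## I. Introduction

The stability of a periodic motion is usually judged from its Lyapunov exponents. In a Hamiltonian system this test can only establish instability. When all the exponents vanish, the outcome depends on non-linear terms, which are hard to control without a small parameter.

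In this work we control these terms for the periodic orbits of the lattice φ⁴ theory in which all sites move with the same amplitude. There are three results.

- For N = 2, Lyapunov stability is decided at all energies but one for each orbit (Theorem 1).
- For every N, a linearly stable orbit is stable for exponentially long times, unless its energy lies in a set of Hausdorff dimension zero (Theorem 2, the main result).
- This exceptional set cannot be dropped. The symmetric orbit has a non-linear instability whose sharp threshold is about twice the linear one (Theorem 3).

The orbits were constructed by Aoki [1], following Ref. [2]. He computed their Lyapunov spectra numerically and found the symmetric orbit always stable. Caputo, Khames, Knippel and Panayotaros [3] extended the construction to graphs. They identified the variational equations as Lamé equations and found numerically that the symmetric orbit does have instability windows. The same Lamé equation is well known from cosmological preheating [4]. The stability criteria in these works are linear.

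The closest non-linear results that we know for Klein–Gordon systems need a small parameter. They concern weakly coupled breathers [5, 6], small oscillations of two weakly coupled pendulums [7], and uniform oscillations near a separatrix [8]. The idea of avoiding resonances by varying the amplitude appears in Ref. [9], for plane waves of the non-linear Schrödinger equation. Our normal form tools are classical. The new ingredients are the linear independence of the Lamé rotation numbers as functions of the energy, and exact evaluations of the normal form coefficients.

## II. Lattice φ⁴ theory and its periodic orbits

The Hamiltonian is

$$H=\tfrac12|p|^2+\tfrac12\,q\cdot Lq+\tfrac14\sum_{j=1}^N q_j^4 ,$$

where −L is the lattice Laplacian with periodic, free or fixed boundary conditions. Suppose that $La=\omega_0^2a$ with all $a_j=\pm1$. Then $q=a\,z(t)$ is a periodic orbit if

$$\ddot z=-\omega_0^2z-z^3 .$$

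We call such orbits *nodeless*. They include the symmetric orbit $(1,1,\dots)$, the antisymmetric orbit $(1,-1,\dots)$ and the pattern $(1,-1,-1,1,\dots)$, with $\omega_0^2=0,4,2$ [1]. We write $E_1=E/N$.

With $q=az+y$ and $y\perp a$,

$$H=N\Big(\frac{\dot z^2+\omega_0^2z^2}{2}+\frac{z^4}{4}\Big)+\frac{|\dot y|^2+y\cdot(L+3z^2)y}{2}+z\sum_j a_jy_j^3+\frac14\sum_j y_j^4 . \tag{1}$$

Each eigenvalue $\omega^2$ of L on $a^\perp$ gives a variational equation

$$\ddot y+(\omega^2+3z^2)\,y=0 . \tag{2}$$

The orbit is *linearly stable* if all solutions of these equations are bounded. It is *stable* if every neighborhood of it in phase space contains, for all times, the solutions that start close enough to it. Otherwise it is *unstable*. Perturbations are allowed to change the energy.

## III. Exact Floquet spectra of the nodeless orbits

We first recall Hermite's solution of Eq. (2) [4, 10]. Let $\Omega^4=\omega_0^4+4E_1$, measure t in units of $1/\Omega$ and q in units of Ω, and put

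$$\mu=\omega_0^2/\Omega^2,\qquad \lambda=\omega^2/\Omega^2,\qquad x=\tfrac23(\lambda-\mu).$$

Then $z=\sqrt{1-\mu}\,\mathrm{cn}(t,k)$, with $k^2=1-k'^2=(1-\mu)/2$. Define

$$v=z^2+\mu,\qquad U=2\dot z^2=1-v^2,\qquad Q=\lambda+3z^2=3v+\tfrac32x-2\mu .$$

These functions have periods $T=2K$ and $2iK'$, and $\dot v^2=2(v-\mu)U$. The frequency of z is $\nu=\pi/T$. Brackets denote averages over T, and $M=\langle v\rangle=2\mathsf E(k)/K(k)-1$, where K and $\mathsf E$ are the complete elliptic integrals.

Products of solutions of $\ddot y+Qy=0$ satisfy $\dddot W+4Q\dot W+2\dot QW=0$. Substitution gives the solution

$$W=v^2-1-xv+x(x-\mu),$$

with first integral

$$R=\tfrac12W\ddot W-\tfrac14\dot W^2+QW^2=x\big[(x-\mu)^2-1\big]\big(\tfrac32x^2-2\mu x-2\big).$$

Let $x_\pm$ be the roots of the last factor. All solutions are bounded exactly when $R>0$, that is, in the three bands $(x_-,\mu-1)$, $(0,\mu+1)$ and $(x_+,\infty)$. At a band edge the monodromy is a non-trivial Jordan block.

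Inside a band, the Floquet solutions are

$$\psi=|W|^{1/2}\exp\Big(i\sqrt R\int_0^t\frac{dt}{|W|}\Big),\qquad \bar\psi(t)=\psi(-t).$$

They are meromorphic in t, with double poles at the poles of z, and

$$\psi(t+T)=e^{i\pi\rho}\psi(t),\qquad \psi(t+2iK')=\zeta\,\psi(t).$$

The rotation number $\rho=\sqrt R\,\langle1/|W|\rangle/\nu$ covers (0,1), (1,2) and (2,∞) in the three bands. The multiplier ζ is real because ψ is real on the imaginary axis. We put $\Theta=\big|\log|\zeta|\big|$. It vanishes at the band edges, where $\psi^2=\pm W$.

Integrating $\frac{d}{dt}(\bar\psi\,\partial_\lambda\dot\psi-\dot{\bar\psi}\,\partial_\lambda\psi)=-\psi\bar\psi$ along either period gives

$$\partial_\lambda\log(\text{multiplier})=\pm\frac{i}{2\sqrt R}\oint W\,dt,\qquad \langle W\rangle=x^2-(\mu+M)x+\tfrac23(\mu M-1). \tag{3}$$

For the symmetric orbit, μ = 0 and $K=K'=1.85407\ldots$, so that

$$0.847<\nu<0.848,\qquad 0.4569<M=\pi/(2K^2)<0.4570 .$$

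In the second band, Eq. (3) then reads

$$\nu(\rho-1)=\sqrt{\frac x2}\int_0^1G(xl^2)\,dl,\qquad G(x)=\frac{1+\frac32Mx-\frac32x^2}{\sqrt{(1-x^2)(1-\frac34x^2)}} . \tag{4}$$

A perturbation of the symmetric orbit grows exponentially exactly when $\omega^4/12<E_1<\omega^4/9$. This orbit is therefore linearly stable for all N if $E_1>16/9$. For the antisymmetric orbit, a mode with $\omega^2<4$ grows exponentially exactly when $E_1>(4-\omega^2)(16-\omega^2)/9$.

Equation (3) also explains the reversal in the order of the Lyapunov exponents that was left open in Ref. [1]. The exponent vanishes at both ends of each gap, so the quadratic $\langle W\rangle$ has one zero in each of the two gaps. The exponent thus has a single maximum in each. For the antisymmetric orbit put $u=\mu/3$. The exponent decreases over the whole range $0\le\omega^2\le4$ exactly when $\langle W\rangle\le0$ at $x=-2u$. This condition is $15u^2+6uM\le1$, or $E_1\gtrsim15.25$.

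## IV. Non-linear stability and instability of the periodic orbits

### A. N = 2 system with periodic boundary conditions

**Theorem 1.** *Let N = 2.*

*(i) The symmetric orbit is unstable for $4/3<E_1\le16/9$. It is stable at all other energies, except possibly at one value $E_1\approx4.34$.*

*(ii) The antisymmetric orbit is unstable for $E_1>64/9$. It is stable for $0<E_1\le64/9$, except possibly at one value $E_1\approx1.08$.*

By scaling, the same holds for free boundary conditions with all energies divided by 4.

#### 1. The quartic normal form

Take z and y to be $(q_1\pm q_2)/2$, in the appropriate order. In the units of Sec. III,

$$H/2=\tfrac12(\dot z^2+\mu z^2)+\tfrac14z^4+h,\qquad h=h_2+\tfrac14y^4,\qquad h_2=\tfrac12(\dot y^2+Qy^2).$$

At fixed energy, let P map $(y,\dot y)$ from one zero of z to the next. Since H is even in z and in y, the motion is described by iterating this odd, analytic, area preserving map.

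Join $-T/2$ to $T/2$ by a path that avoids the turning point t = 0 through a small complex detour. The unperturbed solution $z_0$ has $\dot z_0\ne0$ on this path. For nearby solutions we may therefore define a new time s by $z(t)=z_0(s)$, and the end of the path corresponds to the real return time. Energy conservation gives $dt/ds=(1-4h/U)^{-1/2}$, with U evaluated on $z_0$. Hence P is the flow along the path of

$$\tfrac12U\big(1-\sqrt{1-4h/U}\big)=h_2+\Big(\frac{y^4}{4}+\frac{h_2^2}{U}\Big)+O(6). \tag{5}$$

On linear solutions, $\dot h_2=\dot Qy^2/2$ vanishes at the zeros of U, and U is even about each zero. So the quartic term has no residues there, and its averages do not depend on the detour.

In a band, write $y=w\psi+\bar w\bar\psi$. The cubic terms of P in w are generated by the integral of the quartic term in Eq. (5). Let τ and c be the averaged coefficients of $|w|^4$ and $w^4$. Put

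$$e_0=\ddot W/4+QW,\qquad e_2=(\dot\psi^2+Q\psi^2)/2 .$$

Then $h_2=e_2w^2\pm2e_0|w|^2+\bar e_2\bar w^2$ and $e_2\bar e_2=e_0^2-QR$. Therefore

$$\tau=\Big\langle\frac32W^2+\frac{6e_0^2-2QR}{U}\Big\rangle,\qquad c=\Big\langle\frac{\psi^4}{4}+\frac{e_2^2}{U}\Big\rangle . \tag{6}$$

At a band edge, write $y=\xi\psi+\eta\psi_2$, where $\psi_2$ is a second real solution with unit Wronskian. Give ξ weight 1 and η weight 2. To leading weight, ±P is the time-one map of $b\eta^2/2+T\tau\xi^4/6$, with $b\ne0$. Raising λ adds a positive multiple of $\xi^2$. Thus $b<0$ if the gap lies above the edge, and $b>0$ if it lies below.

We use the following classical criteria [11–13].

- **(a)** If $2\rho\notin\mathbb Z$ and $\tau\ne0$, the fixed point is stable. A third order resonance is avoided by replacing the odd map P with −P.
- **(b)** If $2\rho\in\mathbb Z$ inside a band, the fixed point is stable when the resonant quartic form is definite. For $\rho\in\frac12+\mathbb Z$ this means $|\tau|>2|c|$. For $\rho\in\mathbb Z$ it suffices that $|\tau|>2|c|+2|c'|$, where c′ is the averaged coefficient of $w^3\bar w$.
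- **(c)** At a band edge, the fixed point is stable if $b\tau>0$ and unstable if $b\tau<0$.

In the stable cases, Moser's twist theorem supplies arbitrarily small invariant curves around the fixed point. Its hypotheses survive small changes of the energy, so the orbit is stable in the sense of Sec. II. Inside a gap the orbit is hyperbolic, hence unstable.

*Evaluation of τ.* Polynomial division gives $e_0=(\frac34x-\frac12v)U+\alpha v+\beta$, with

$$\alpha=\tfrac32x(x-\mu)-1,\qquad \beta=\mu-\tfrac52x+x(x-\mu)(\tfrac32x-2\mu).$$

For any polynomial f(v), the total derivative

$$\frac{d}{dt}\frac{fz}{\dot z}=f+2(v-\mu)\Big(\frac{df}{dv}+\frac{vf}{U}\Big)$$

has zero average. Taking $f=U,\ vU,\ 1,\ v$, we obtain

$$\langle v^2\rangle=\frac{1+2\mu M}{3},\qquad \langle v^3\rangle=\frac{3M-2\mu+4\mu\langle v^2\rangle}{5},$$

$$\Big\langle\frac1U\Big\rangle=\frac{1-\mu M}{2(1-\mu^2)},\qquad \Big\langle\frac vU\Big\rangle=\frac{\mu-M}{2(1-\mu^2)} .$$

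These averages suffice, because Eq. (6) reduces to

$$\begin{aligned}\tau={}&\tfrac32\big\langle U(1-xv+\tfrac14x^2+2\mu x)+x^2(v-x+\mu)^2\big\rangle-6\big\langle(v-\tfrac32x)(\alpha v+\beta)\big\rangle-6\alpha^2\\&+\big[6(\alpha^2+\beta^2)-(3x-4\mu)R\big]\langle1/U\rangle+(12\alpha\beta-6R)\langle v/U\rangle .\end{aligned} \tag{7}$$

*Evaluation of c and c′.* Let $2\rho\in\mathbb Z$. The integrand of c has period T, and it is multiplied by $\zeta^4$ under $t\to t+2iK'$. Hence $(1-\zeta^4)Tc$ is $2\pi i$ times its residue at $iK'$. With $s=t-iK'$ and $\ell=\lambda-2\mu$,

$$Q=-6s^{-2}+\ell+O(s^2),\qquad U=-4s^{-4}\big(1-\tfrac13\mu s^2+\cdots\big),$$

$$\psi=C(\psi_e+\gamma\psi_o),\qquad \psi_e=s^{-2}\big(1+\tfrac16\ell s^2+\cdots\big),\qquad \psi_o=s^3\big(1-\tfrac1{14}\ell s^2+\cdots\big),$$

where $\psi_e$ is even and $\psi_o$ is odd. Also $\bar\psi=\zeta^{-1}C(\psi_e-\gamma\psi_o)$. The relation $\psi\bar\psi=\pm W$ gives $C^2=\pm4\zeta$, and the Wronskian gives $|\gamma|=\sqrt R/20$. From $\dot e_2=\dot Q\psi^2/2$,

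$$e_2/C^2=-s^{-6}\big(1+\tfrac12\ell s^2+\cdots\big)-12\gamma s^{-1}\big(1-\tfrac2{21}\ell s^2+\cdots\big)+O(\gamma^2s^4).$$

Only the terms linear in γ have a residue. It equals

$$C^4\gamma\Big(\frac{3\ell}7-\frac{17\ell}7-2\mu\Big)=-3x\,C^4\gamma .$$

Therefore

$$|c|=\frac{12\,\nu|x|\sqrt R}{5\sinh2\Theta}. \tag{8}$$

For a general solution $w\psi+\bar w\bar\psi$, the same computation gives the residue $-3xC^4\gamma\,(w+\bar w/\zeta)^3(w-\bar w/\zeta)$. Its $w^3\bar w$ coefficient is $-6xC^4\gamma/\zeta$, and the corresponding integrand has multiplier $\zeta^2$. For integer ρ it follows that

$$|c'|=\frac{24\,\nu|x|\sqrt R}{5\sinh\Theta}. \tag{9}$$

#### 2. Symmetric orbit

Here μ = 0 and $x=4/(3\sqrt{E_1})$. The gap is $1<x<x_+=2/\sqrt3$. Equation (7) becomes

$$\tau=\tfrac92\,x\,g(x),\qquad g=x^5-2x^3-M\big(2x^4-5x^2+\tfrac45\big). \tag{10}$$

The cubic $g'/x=5x^3-8Mx^2-6x+10M$ is positive at 0, negative at 1 and positive at $x_+$, and it has a negative root. So g rises and then falls on (0,1), and it increases on $[x_+,\infty)$. Furthermore

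$$g(0)<0,\qquad g(1)=\tfrac{11}5M-1>0,\qquad g(x_+)=\tfrac{104}{45}M-\tfrac{16}{9\sqrt3}>0 .$$

Thus τ has exactly one zero in the closed bands with x > 0, at $x\approx0.64$. Criterion (c) gives instability at x = 1 and stability at $x=x_+$. It remains to check the resonances.

Since $v(K+it)=-v(K+t)$, Eq. (3) shows that Θ is given by the same integral as the increment of πρ from the band edge, with M replaced by −M. Note also that $16\nu/15<0.91$.

*The resonance ρ = 3/2.* By Eq. (8), we need $|g|\sinh2\Theta>0.91\sqrt R$. Since $G\ge1$ on [0,M], Eq. (4) gives $x\le\nu^2/2<0.36$. The denominator of G is then larger than 1/1.15, so

$$\pi/2-\Theta\le1.15\,Mx\,T\sqrt{x/2}<0.2\cdot\pi/2 .$$

Hence $\sinh2\Theta>6$. Also $|g(x)|\ge|g(0.36)|>0.17$ and $\sqrt R\le\sqrt{2x}<0.85$. The condition holds.

*The resonances ρ ≥ 5/2.* On $[x_+,4/3]$ we have $0<\langle W\rangle<0.51$ and $R\ge\frac43(x-x_+)$. Equation (3) gives $\nu(\rho-2)<0.29<\nu/2$ there, so these resonances have $x>4/3$.

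For $x\ge4/3$, the derivative of $g/x^3$ exceeds $2x-2M-5M/x^2>0$. Thus $g>0.11x^3$, while $\sqrt R\le\sqrt{3/2}\,x^{5/2}<1.07x^3$. Replacing M by −M increases $\langle W\rangle$, so $\Theta\ge\pi(\rho-2)\ge\pi/2$ and $\sinh2\Theta>11$. This settles half-integer ρ.

For integer $\rho\ge3$ we have $\Theta\ge\pi$. By Eqs. (8) and (9), it suffices that

$$g>0.91\sqrt R\,\Big(\frac1{\sinh2\pi}+\frac2{\sinh\pi}\Big),$$

which follows from $g>0.18x^3$. On $[x_+,3/2]$ we have $\langle W\rangle<0.9$, and so $\nu(\rho-2)<0.7<\nu$. Hence $x>3/2$, where $g/x^3>0.29$. This proves (i).

#### 3. Antisymmetric orbit

Here λ = 0. Put $\mu=3u$, so that $x=-2u$ and $E_1=4/(9u^2)-4$. The band is $1/5<u<1/3$, and there $0<\rho<1$ and $R=4u(25u^2-1)(1-9u^2)$. Equation (7) becomes

$$\tau=\tfrac{12}5\,u\,f(u),\qquad f=7u(25u^2-1)-3MS,\qquad S=87u^2-750u^4-1 . \tag{11}$$

The derivatives of the elliptic integrals give

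$$-\frac{dM}{dk^2}=1+\frac{(\mathsf E/K-k'^2)^2}{k^2k'^2}\in\Big[1,\;1+\frac{k^2}{k'^2}\Big].$$

Hence $0<dM/du\le3$ and $M\ge1-k^2-k^4/(2k'^2)$. Also $M\ge\mu$.

On [1/5, 1/4] we have $S\ge1.28$ and $M\ge3/5$, so $f<-1.3$. On [1/4, 1/3], S decreases and $S<1.51$, so $f'>525u^2-7-9\cdot1.51>0$. Since $f(1/3)>0$, τ has exactly one zero, at $u\approx0.296$. At the edge u = 1/5, both b and τ are negative, so the orbit is stable there. Only the resonance ρ = 1/2 remains.

*It does not occur for u ≥ 2/7.* In this range $k^2\le1/14$. Thus $\nu\ge k'>0.96$ and $\langle\mathrm{cn}^2\rangle=(M-\mu)/(1-\mu)\ge25/52$. On the orbit, W increases with v from $W_0=25u^2-1$ to $W_1=2u+10u^2$, and 1/W is convex in v. Therefore

$$\nu\rho\le\sqrt R\,\Big(\frac{27}{52W_0}+\frac{25}{52W_1}\Big).$$

For $u\ge2/7$, R decreases while $W_0$ and $W_1$ increase. At u = 2/7 the right side is below 0.48. Hence ρ < 1/2.

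*It is stable for u ≤ 2/7.* Integrating $\dot\psi/\psi$ along the imaginary axis gives

$$\Theta=2\sqrt R\,\mathcal I,\qquad \mathcal I=\int_1^\infty\frac{dv}{W\sqrt{2(v-3u)(v^2-1)}} .$$

Substitute $v=1+W_1\tan^2\vartheta/(1+u)$. Then $W\le W_1\sec^4\vartheta$ and $v+1\le2\sec^2\vartheta$. With $B=(1+u)(1-3u)/W_1$, Jensen's inequality for the weight $\cos^4\vartheta$ gives

$$\mathcal I\ge\frac1{W_1}\int_0^{\pi/2}\frac{\cos^4\vartheta\,d\vartheta}{\sqrt{\sin^2\vartheta+B\cos^2\vartheta}}\ge\frac{3\pi\sqrt6}{16\sqrt{W_1(5-8u-5u^2)}}>\frac45 .$$

The last step holds because $W_1(5-8u-5u^2)$ increases on [1/5, 2/7] to a value below 3.21.

Since ν < 1, Eqs. (8) and (11) show that criterion (b) holds if

$$\frac45\,|f|\,\frac{\sinh2\Theta}{2\Theta}>1 .$$

On (1/5, 1/4] this follows from $|f|>1.3$. On [1/4, 2/7] we have $|f|\ge|f(2/7)|>0.98$, using $M\ge337/364$ at u = 2/7. There also $R\ge63/256$, so $\sinh2\Theta/2\Theta\ge1+(2\Theta)^2/6\ge1.42$. The condition holds again, and Theorem 1 is proved. ∎

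### B. General periodic orbits for any N

For N ≥ 3, invariant tori no longer divide the energy surface, so we estimate the time of stability instead.

**Theorem 2.** *Fix N and a nodeless mode. There is a set X of energies, of Hausdorff dimension zero, with the following property. If the orbit is linearly stable and $E_1\notin X$, there are constants $b,c,C,\delta_0>0$ such that every solution starting within distance $\delta\le\delta_0$ of the orbit stays within $C\delta$ of it for*

$$|t|\le\exp(c\,\delta^{-b}).$$

*At all but countably many of the linearly stable energies in X, the same holds for $|t|\le\delta^{-n}$, for every n, with constants depending on n.*

Multiple eigenvalues of L on $a^\perp$ are allowed, as periodic boundary conditions require.

#### 1. Independence of the rotation numbers

Let $\omega_1^2,\dots,\omega_d^2$ be the *distinct* eigenvalues of L on $a^\perp$, and $\rho_m(E_1)$ their rotation numbers. Linear stability requires $\omega_m^2\ne\omega_0^2$, since x = 0 is a band edge. The linearly stable energies form an open set on which the $\rho_m$ are analytic.

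**Lemma.** *On any interval of linear stability, the functions $1,\rho_1,\dots,\rho_d$ are linearly independent over ℝ.*

*Proof.* Let $\Delta(x,\mu)=2\cos\pi\rho$ be the trace of the monodromy. It is analytic near (0,0). It equals −2 at x = 0, where $\dot z$ is an antiperiodic solution, and $\partial_x\Delta(0,0)\ne0$ by Eq. (4). Near (0,0), every solution of $2\cos\pi\rho=\Delta$ therefore has the form

$$\rho=\text{odd integer}\pm\sqrt x\,\sum_{j\ge0}c_j(\mu)\,x^j , \tag{12}$$

where the series is jointly analytic in x and μ.

No $c_j(0)$ vanishes. By Eq. (4), it is a non-zero multiple of the jth Taylor coefficient of G. Write $[(1-s)(1-\frac34s)]^{-1/2}=\sum b_ns^n$. Then

$$b_n=\frac1\pi\int_{3/4}^1\frac{l^n\,dl}{\sqrt{(1-l)(l-\frac34)}},$$

so $0<b_n\le b_{n-1}$. The odd coefficients of G are $\frac32Mb_n>0$. The even ones are 1 and $b_n-\frac32b_{n-1}<0$.

Suppose that $\sum n_m\rho_m$ is constant on an interval. Each trace is a real analytic function of $E_1>0$, and it is non-constant by Eq. (12). We can thus continue the relation to large $E_1$, along a path near the real axis that avoids the isolated points where a trace equals ±2. Put $\epsilon=\Omega^{-2}$ and $\sigma_m=\frac23(\omega_m^2-\omega_0^2)$. For small ε the relation becomes

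$$\sum_{j\ge0}c_j(\omega_0^2\epsilon)\,\epsilon^{j+1/2}\,\Sigma_j=\text{const},\qquad \Sigma_j=\sum_m\big(\pm n_m\sqrt{\sigma_m}\big)\,\sigma_m^j .$$

Letting ε → 0 shows that the constant is zero. A first non-zero $\Sigma_j$ would then give a leading term that nothing cancels. So all $\Sigma_j$ vanish. The $\sigma_m$ are distinct and non-zero, and the Vandermonde determinant forces every $n_m=0$. ∎

Write $\boldsymbol\rho=(1,\rho_1,\dots,\rho_d)$. By the lemma, $n\cdot\boldsymbol\rho$ has isolated zeros for each non-zero $n\in\mathbb Z^{d+1}$. These *resonant* energies form a countable set. Call an energy *Diophantine* if, for some $\kappa,\gamma>0$,

$$|n\cdot\boldsymbol\rho|\ge\kappa|n|^{-\gamma}\quad\text{for all non-zero } n\in\mathbb Z^{d+1}. \tag{13}$$

Let X be the set of linearly stable energies that are not Diophantine.

Fix a compact interval of linear stability. By the lemma and compactness, there is an r such that $\max_{0\le j\le r}|n\cdot\boldsymbol\rho^{(j)}|$ has a positive lower bound, uniformly in $E_1$ and in real unit vectors n. The standard sublevel estimate [14] then covers the set $\{|n\cdot\boldsymbol\rho|<|n|^{-\gamma}\}$ by a bounded number of intervals of length $O(|n|^{-\gamma/r})$.

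Summing over n, the energies that lie in infinitely many of these sets have dimension at most $r(d+1)/\gamma$. Every non-resonant point of X has this property for every γ. Hence X has dimension zero.

#### 2. Exponentially long stability

We now average, following the classical scheme [15, 16]. Introduce action-angle variables $(I,\varphi)$ for z in Eq. (1). Near the orbit $\partial H/\partial I>0$, so we can solve for I on each energy surface and use φ as time.

Apply the Floquet transformation of the reference orbit, using the same one for all modes with a given $\omega_m^2$. Up to a constant, the reduced Hamiltonian is

$$\sum_m\rho_mJ_m+O\big(|\Delta E|\,|w|^2+|w|^3\big).$$

It is analytic and 2π-periodic in φ. Here w denotes the real transverse coordinates, $2J_m$ is the squared norm of their mth group, and ΔE is the change in energy. Initially w and ΔE are O(δ). After the rescaling $w\to\delta w$, the perturbation is O(δ) on a fixed complex domain

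$$D_s=\{|\mathrm{Im}\,\varphi|<s,\ |w|<w_0e^s\},\qquad s=s_0,$$

with $w_0$ large compared with the initial $|w|$.

Shifts of φ and the flows of the $J_m$ define an action of $\mathbb T^{d+1}$. Group elements with imaginary parts at most σ map $D_{s-\sigma}$ into $D_s$. Hence the Fourier components of a function g under this action obey $|g_n|_{s-\sigma}\le e^{-\sigma|n|}|g|_s$.

Suppose the perturbation is $Z+g$, where Z is invariant under the torus and both terms are O(δ). By Eq. (13), the generating function $\chi=\sum_{n\ne0}g_n/(i\,n\cdot\boldsymbol\rho)$ satisfies

$$|\chi|_{s-\sigma}\le C\sigma^{-\gamma-d-1}|g|_s .$$

Its time-one flow, with the appropriate sign, replaces Z by $Z+g_0$. By Cauchy's estimates, the new remainder obeys

$$|g_{\rm new}|_{s-4\sigma}\le C\delta\,\sigma^{-\gamma-d-3}|g|_s ,$$

provided that the prefactor is small.

Take $b=1/(\gamma+d+3)$, and make $n_*=\lfloor c\delta^{-b}\rfloor$ steps with $\sigma=s_0/(8n_*)$. For small c, each step halves the remainder, and Z stays O(δ). The total change of coordinates is $O(\delta\sigma^{-\gamma-d-2})=O(\delta^b)$.

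In the final coordinates, $|w|^2=2\sum J_m$ commutes with everything except a remainder of size $O(2^{-n_*})$. It therefore stays bounded for a time of order $2^{n_*}$. Since φ and t advance at comparable rates, the first claim follows.

At a non-resonant energy, we instead normalize the Taylor expansion in w and ΔE up to any fixed order. Only finitely many $(n_1,\dots,n_d)$ occur, so the divisors are bounded away from zero. This gives the second claim, and Theorem 2 is proved. ∎

#### 3. Resonant energies of the symmetric orbit

Take periodic or free boundary conditions. For a wave number θ, let $r(\theta)=\rho-1$ at $\omega^2=4\sin^2(\theta/2)$. If $E_1>16/9$, then $0\le r<1$ for all θ. Define $E_c$ as the energy at which $r(2\pi/3)=2/3$. Equation (4) gives $E_c\approx3.54$.

**Theorem 3.** *(i) For all large N, any given open interval in $(16/9,E_c)$ contains at least cN energies at which the symmetric orbit is linearly stable but unstable, with c > 0 depending only on the interval. At these energies a solution approaches the orbit like $1/|t|$ as $t\to-\infty$. Perturbations of size δ can thus escape in a time $O(1/\delta)$.*

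*(ii) For every N and every $E_1>E_c$, perturbations of size δ remain O(δ) for a time of order $\delta^{-2}$.*

*Proof.* The free chain is the subspace $q_j=q_{1-j}$ of a periodic chain of twice the length. It suffices to prove (ii) for periodic chains and (i) within this subspace.

The cubic part of the reduced Hamiltonian is a multiple of $z\sum y_j^3$. It couples wave numbers with $\pm\theta_1\pm\theta_2\pm\theta_3\in2\pi\mathbb Z$. Since $z(t+T)=-z(t)$, a monomial survives normalization only if the corresponding sum $\pm r(\theta_1)\pm r(\theta_2)\pm r(\theta_3)$ is an even integer.

*Concavity.* We claim that r is strictly concave on [0, 2π] when $E_1\ge E_c$. The bound $G\ge(1+\frac32Mx-\frac32x^2)(1+\frac78x^2)$ shows that the integral in Eq. (4) exceeds $1+Mx/2-x^2/8>1.087$ at x = 0.545. So ρ > 5/3 there. For $E_1\ge E_c$ it follows that

$$x_{\max}:=\frac{4}{3\sqrt{E_1}}<\frac43\cdot0.545<\frac1{3M}<0.73 .$$

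Now $r'(\theta)$ is a positive multiple of $\cos(\theta/2)\,G\big(x_{\max}\sin^2(\theta/2)\big)$. It therefore suffices to show that $2G'/G\le3M/(1-3Mx)$ for $0\le x<1/(3M)$. We have

$$\frac{2G'}{G}\le\frac{3M-6x}{1+\frac32Mx-\frac32x^2}+\frac{3.5x}{1-x^2}.$$

The first denominator lies in (0, 1.08), and it is at least 1 when $x\le M/2$. For $x\le0.6$, the two terms are thus at most $3M-5.5x$ and $5.5x$. For larger x, their sum is below 5.5, whereas $3M/(1-3Mx)>7$. This proves the claim.

For $E_1>E_c$, concavity shows that every coupled triple obeys the strict triangle inequalities, and that $\sum r(\theta_i)\le3r(2\pi/3)<2$. All cubic terms can then be removed, which proves (ii).

*A family of resonances.* For $2\pi/3<\theta<\pi$, write $r_j=r(j\theta)$, so that $r_2,r_3<r_1$. By monotonicity in the energy, the equation

$$2r_1+r_2=2 \tag{14}$$

has a unique solution $E_1(\theta)$ with $r_1<1$, and it is analytic in θ. It tends to $E_c$ as θ → 2π/3. As θ → π, we have $r_2\to0$ and $r_1\to1$, so it tends to 16/9. Its range thus contains $(16/9,E_c)$.

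The modes of the reflection symmetric subspace are $\cos\theta(j-\frac12)$. Consider the two modes θ and 2π − 2θ. Apart from the resonance (14), a cubic monomial with at least two factors from these modes can be resonant only if

$$r_1-r_2-r_3=0\qquad\text{or}\qquad\cos\pi r_4=\cos2\pi r_2 . \tag{15}$$

Both conditions are analytic along the curve $E_1(\theta)$, because $\cos\pi r=-\Delta/2$. Neither holds identically:

- At $\theta=2\pi/3+s$, the first expression equals $3s\,[r'(2\pi/3)-r'(0^+)]+o(s)$. This is non-zero for small s > 0, by concavity.
- For small s > 0, Eq. (4) gives $r(s)\propto s+(Mx_{\max}/8-1/24)s^3+O(s^5)$. As θ → π, we have $x_{\max}\to1$, and M > 1/3. So $r_4$ and $2r_2$ are small and unequal.

We can thus choose a closed interval of θ on which both conditions (15) fail, and which $E_1(\theta)$ maps injectively into the given interval. It contains at least cN lattice wave numbers. For each of them, the two modes span an invariant subspace of the cubic normal form.

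*The coupling does not vanish.* Let $w_1,w_2$ be the amplitudes of the Floquet solutions $\psi_1,\psi_2$ of the two modes. Since $\sum_j\cos^2\theta(j-\frac12)\cos2\theta(j-\frac12)=N/4$, the coefficient of $w_1^2w_2$ is a non-zero multiple of $\langle z\psi_1^2\psi_2\rangle$. If this average vanished, the contour argument leading to Eq. (8) would make the residue at $iK'$ vanish. There $z\propto s^{-1}(1+s^4/40+O(s^8))$ and

$$\psi\propto s^{-2}\Big[1+\frac\lambda6s^2+\Big(\frac{\lambda^2}{24}-\frac3{40}\Big)s^4+\gamma s^5+\Big(\frac\lambda{48}-\frac{\lambda^3}{144}\Big)s^6+\cdots\Big].$$

The residue is therefore a non-zero multiple of

$$\lambda_2\big(\tfrac83\lambda_1^2+2\lambda_1\lambda_2-\lambda_2^2\big),$$

which is positive because $0<\lambda_2<\lambda_1$.

*An escaping solution.* In the normalized Floquet amplitudes, $dw/d\varphi=V(w)+O(|w|^3)$ uniformly in φ, with V quadratic and independent of φ. After a choice of phases, the restriction of V to the two modes is $(2\Gamma\bar w_1\bar w_2,\ \Gamma\bar w_1^2)$ with Γ > 0. So there is a $w_*\ne0$ with $V(w_*)=w_*$.

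Following the method of Ref. [17], put $w=(w_*+\xi)/|\varphi|$ and $s=\log|\varphi|$ for φ < 0. Then

$$d\xi/ds=\mathsf A\xi-V(\xi)+O(e^{-s}),\qquad \mathsf A=1-DV(w_*),$$

and the last term also has Lipschitz constant $O(e^{-s})$ in ξ. Choose $\beta\in(0,1)$ so that no eigenvalue of $\mathsf A$ has real part −β. On functions on $[s_1,\infty)$ with norm $\sup e^{\beta s}|\xi|$, the operator $d/ds-\mathsf A$ has a right inverse bounded independently of $s_1$. For large $s_1$, the contraction principle gives a solution with ξ → 0. This is the required solution. ∎

## V. Extension to other lattices and on-site potentials

The proof of Theorem 2 does not use the geometry of the chain. It holds for any real symmetric matrix L and any eigenvector with entries ±1 and $\omega_0^2\ge0$. This covers finite lattices in every dimension, and all the monovalent and bivalent modes on graphs of Ref. [3].

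The theorem also holds for the on-site potentials

$$\Phi(q)=\tfrac14q^4+\tfrac13g_3q^3+\tfrac12g_2q^2 ,$$

at energies per site above all critical values of $\omega_0^2z^2/2+\Phi(z)$. When $g_3\ne0$ we take the symmetric mode, as in the cubic and quartic example of Ref. [1].

To see this, use the monodromy over the full period of z. Its traces are analytic in the energy throughout the stated range. After rescaling, the lower order terms of Φ depend analytically on $E_1^{-1/4}$ and vanish as $E_1\to\infty$. An expansion of the form (12) therefore holds with the same limiting coefficients $c_j(0)$, and these are all that the lemma uses.

Energies at which a monodromy equals plus or minus the identity are isolated, because the period and the traces with $\omega_m^2\ne\omega_0^2$ are non-constant. We add them to the countable exceptional set. The rest of the proof is unchanged.

## VI. Discussion

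For the nodeless orbits, linear stability gives exponentially long non-linear stability at almost every energy and for every N. No smallness of the amplitude or the coupling is needed. The Lyapunov spectrum nevertheless misses real instabilities. In long chains, the symmetric orbit is unstable at many energies between 16/9 and $E_c$, although all its exponents vanish there.

Several questions remain open. The two energies left undecided in Theorem 1 are the zeros of Eqs. (10) and (11), and they require higher order terms of the normal form. The constants in Theorem 2 depend on N and on the energy, and the theorem does not exclude slow diffusion at later times. Orbits with nodes are not covered, since their variational equations do not reduce to Lamé equations.
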